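\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\reg{\operatorname{reg}}
\def\depth{\operatorname{depth}}
\def\ann{\operatorname{ann}}
\def\ini{{\operatorname{in}}}
\def\mm{{\mathfrak m}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Regularity and Ratliff-Rush filtration]{Regularity and Ratliff-Rush filtration\\ in dimension two: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi, Trung and Trung expressed the Castelnuovo-Mumford regularity of the Rees algebra of an $\mm$-primary ideal, in a two-dimensional Buchsbaum ring of positive depth, through the reduction number and the Ratliff-Rush filtration. They found a parallel formula for the fiber ring. We obtain both formulas from one short computation in the \v{C}ech complex on the two generators of a minimal reduction. The proof starts from the definitions, and uses neither superficial sequences nor a characterization of the regularity by colon ideals.
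\end{abstract}

\maketitle

\section*{Introduction}

The Castelnuovo-Mumford regularity of the Rees algebra $R(I)=\bigoplus_{n\ge0}I^nt^n$ of an ideal $I$ is defined by the vanishing of local cohomology. The Ratliff-Rush filtration
$$\widetilde{I^n}=\bigcup_{k\ge0} I^{n+k}:I^k$$
is defined by colon ideals. Rossi, Trung and Trung \cite{RTT} discovered that in dimension two the regularity can be read off from this filtration and a reduction number. The purpose of this note is to give a simpler proof of their result.

Write $r_J(I)$ for the least $n\ge0$ with $I^{n+1}=JI^n$, and $s^*(I)$ for the least $m\ge1$ such that $\widetilde{I^n}=I^n$ whenever $n\ge m$. As in \cite{RTT}, residue fields are taken to be infinite (see Remark \ref{finite}). \medskip

\noindent{\bf Theorem} \cite[Theorem 2.4]{RTT}.
{\it Suppose that $(A,\mm)$ is a Buchsbaum local ring of dimension two and positive depth, and that $I$ is an $\mm$-primary ideal other than a parameter ideal. For every minimal reduction $J$ of $I$,}
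$$\reg R(I)=\max\{r_J(I),s^*(I)\}=\min\{n\ge r_J(I)\mid \widetilde{I^n}=I^n\}.$$

For a graded ideal generated in a single degree $d$ there is a companion formula for the fiber ring $F(I)=\bigoplus_{n \ge 0} I^n/\mm I^n$, in which $\widetilde{I^n}$ and $I^n$ are compared only in degree $nd$ \cite[Theorem 3.8]{RTT}. The two formulas underlie the counterexamples of D.~T. Trung \cite{DT} and of Dawn and Saloni \cite{DS} to the Eisenbud-Ulrich conjecture $\reg R(I)=\reg F(I)$.

The proof in \cite{RTT} rests on N.~V. Trung's characterization of $\reg R(I)$ by colon conditions on a filter-regular sequence \cite[Theorem 4.8]{Tr2}. It also needs superficial generators of $J$, the identity $\widetilde{I^{n+1}}:x=\widetilde{I^n}$ for superficial $x$, and the $d$-sequence property of parameters. The fiber ring then requires a second argument. Mafi \cite[Proposition 2.6]{Ma} reproved the case where $A$ is Cohen-Macaulay and $\widetilde{I^r}=I^r$ for $r=r_J(I)$, and Miranda-Neto and Queiroz \cite[Section 4]{MQ} extended that case to modules. These proofs also go through Trung's results or their module versions.

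We use none of these tools. Take any two generators $x,y$ of $J$ and put $z=y/x$. In a degree $n\ge r_J(I)$, the \v{C}ech complex of $R(I)$ on $xt,yt$ is
$$0\longrightarrow I^n\longrightarrow \sum_{i\ge0}z^iI^n\ \oplus\ \sum_{i\le0}z^iI^n\longrightarrow\sum_{i\in\ZZ}z^iI^n\longrightarrow0 .$$
Splitting the last sum into nonnegative and negative powers of $z$ shows that $H^2$ vanishes in degree $n-1$. Splitting off the constant term of the first sum shows that if $H^1$ vanishes in degree $n$, then it vanishes in degree $n+1$. The Buchsbaum hypothesis serves only to identify $H^1$ in degree $n$ with $\widetilde{I^n}/I^n$. The same computation covers the fiber ring. Beyond basic commutative algebra, we take two facts for granted: local cohomology is computed by \v{C}ech complexes, and minimal reductions of $I$ have two generators.

Several of the individual steps have antecedents, although we reprove all that we need. For Cohen-Macaulay rings, the description of $H^1$ by Ratliff-Rush closures is in Blancafort \cite{Bl}. Explicit \v{C}ech or Koszul computations on a reduction appear in \cite{JV} and, for monomial curves, in \cite[Theorem 3.3]{DS}. The inequalities $a_2+2\le r_J(I)\le\reg$ for the associated graded ring are due to Trung \cite[Proposition 3.2]{Tr1}. Lemma \ref{split}(ii) is a form of Mumford's lemma \cite[Lecture 14]{Mu} on the projective line. Its closest relatives are \cite[Lemma 2.8]{RTT} and the equality $\widetilde{I^{n+1}}=J\widetilde{I^n}$, $n\ge r_J(I)$, which Rossi and Swanson proved for two-dimensional Cohen-Macaulay rings (\cite[Section 4]{RS}, \cite[Proposition 2.4]{Ma}). Our contribution is to draw these steps from the single complex above, and to pass to Buchsbaum rings by the short Lemma \ref{closure}.

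There are three sections. Section 1 computes the regularity in the presence of a two-generated reduction. Section 2 deduces the theorem, together with the other formula and the general bounds on the Ratliff-Rush filtration given in \cite{RTT}. Section 3 treats the fiber ring.

\section{Regularity of the Rees algebra}

Let $A\neq0$ be a Noetherian ring, $S$ a Noetherian subring, and $V$ a finitely generated $S$-submodule of $A$. The case to keep in mind is $S=A$, $V=I$; the extra generality is for the fiber ring. Let $V^n$ be the $S$-span of the products of $n$ elements of $V$, with $V^0=S$ and $V^n=0$ for $n<0$, and put
$$R=\bigoplus_{n\ge0}V^nt^n\subseteq A[t].$$
By definition, $\reg R\le n$ means that $H^i_{R_+}(R)_m=0$ whenever $m+i>n$.

We fix $x,y\in V$ which are non-zerodivisors of $A$, put $J=Sx+Sy$, and assume that $V^{n+1}=JV^n$ for some $n\ge0$. Let $r$ be the least such $n$. Then $V^{n+k}=J^kV^n$ for all $n\ge r$ and $k\ge0$.

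For $n\in\ZZ$ consider the following $S$-submodules of $A_{xy}\supseteq A$:
$$X_n=\bigcup_{k\ge0}\frac{V^{n+k}}{x^k},\qquad
Y_n=\bigcup_{k\ge0}\frac{V^{n+k}}{y^k},\qquad
Z_n=\bigcup_{k\ge0}\frac{V^{n+2k}}{(xy)^k},\qquad D_n=X_n\cap Y_n.$$
Up to the factor $t^n$, the first three are the components of degree $n$ of the rings $R_{xt}$, $R_{yt}$ and $R_{xyt^2}$. In particular $V^n\subseteq D_n$, and
$$VX_n=xX_n=X_{n+1},\qquad VY_n=yY_n=Y_{n+1},\qquad xZ_n=Z_{n+1}.$$

The ideals $(xt,yt)$ and $R_+$ have the same radical. So $H^i_{R_+}(R)_n$ is the cohomology of the \v{C}ech complex $0\to V^n\to X_n\oplus Y_n\to Z_n\to0$ \cite[Chapters 5 and 13]{BS}. That is,
$$H^1_{R_+}(R)_n=D_n/V^n,\qquad H^2_{R_+}(R)_n=Z_n/(X_n+Y_n),$$
and the other local cohomology modules are zero. The definition of the regularity becomes
\begin{equation}\label{def}
\reg R\le n\iff D_m=V^m\ \text{ and }\ Z_{m-1}=X_{m-1}+Y_{m-1}\ \text{ for all } m\ge n.
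\end{equation}

\begin{Lemma}\label{split}
For $n\ge r$ we have \par
{\rm (i)} $Z_{n-1}=X_{n-1}+Y_{n-1}$, \par
{\rm (ii)} $D_{n+1}=xV^n+yD_n$.
\end{Lemma}

\begin{proof}
Put $z=y/x$. Substituting $V^{n+k}=J^kV^n$ in the definitions gives
$$X_n=\sum_{i\ge0}z^iV^n,\qquad Y_n=\sum_{i\le0}z^iV^n,\qquad Z_n=\sum_{i\in\ZZ}z^iV^n.$$
Hence $Z_n=X_n+z^{-1}Y_n$, and division by $x$ gives (i).

Also $X_n=V^n+zX_n$, and multiplication by $x$ gives $X_{n+1}=xV^n+yX_n$. Intersect this with $Y_{n+1}=yY_n$. Since $xV^n\subseteq Y_{n+1}$, the result is $xV^n+y(X_n\cap Y_n)$, which is (ii).
\end{proof}

\begin{Theorem}\label{criterion}
For an integer $n$, we have $\reg R\le n$ if and only if $n\ge r$ and $D_n=V^n$.
\end{Theorem}

\begin{proof}
Suppose that $n\ge r$ and $D_n=V^n$. By Lemma \ref{split}(ii) and induction, $D_m=V^m$ for all $m\ge n$. Together with Lemma \ref{split}(i) and \eqref{def}, this gives $\reg R\le n$.

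Conversely, suppose that $\reg R\le n$. Then $D_n=V^n$ by \eqref{def}. Let $m\ge n$ and $f\in V^{m+1}$. Since $f/xy\in Z_{m-1}=X_{m-1}+Y_{m-1}$, we can write
$$f=yu+xv,\qquad u\in X_m,\quad v\in Y_m.$$
Then $yu=f-xv\in Y_{m+1}=yY_m$, so $u\in D_m=V^m$. By symmetry $v\in V^m$. Thus $V^{m+1}=JV^m$ for all $m\ge n$. This equality fails for $m=r-1$ (also when $r=0$, as $V^{-1}=0$), so $n\ge r$.
\end{proof}

\section{Ratliff-Rush filtration}

Keep the notation of Section 1, and for $n\ge0$ put
$$\widetilde{V^n}=\{c\in A\mid cV^k\subseteq V^{n+k}\text{ for some }k\ge0\}.$$
For an ideal this is the Ratliff-Rush filtration. It remains to compare $\widetilde{V^n}$ with $D_n$.

\begin{Lemma}\label{closure}
Assume that $x^kA:y^j=x^kA:y$ for all $j,k\ge1$. Then $D_n=\widetilde{V^n}$ for $n\ge r$.
\end{Lemma}

\begin{proof}
Clearly $\widetilde{V^n}\subseteq D_n$. Let $c\in D_n$, and choose $k\ge1$ with $x^kc,\,y^kc\in V^{n+k}$. Since $V^{n+k}=J^kV^n\subseteq x^kA+yA$, we can write $x^kc=x^ka+yb$ with $a,b\in A$. Then
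$$y^{k+1}b=x^k(y^kc-y^ka)\in x^kA.$$
The assumption gives $yb\in x^kA$, so $c\in A$. The class of $ct^n$ in $A[t]/R$ is killed by $(xt)^k$ and $(yt)^k$, hence by a power of $R_+$. This says that $c\in\widetilde{V^n}$.
\end{proof}

A local ring $(A,\mm)$ is {\em Buchsbaum} if $(x_1,\dots,x_{i-1}):x_i=(x_1,\dots,x_{i-1}):\mm$ for every system of parameters $x_1,\dots,x_s$ and every $i$. When the residue field is infinite, every minimal reduction of an $\mm$-primary ideal is generated by a system of parameters \cite{NR}. So the next statement contains the theorem of the introduction.

\begin{Theorem}\label{main}
Let $(A,\mm)$ be a Buchsbaum local ring with $\dim A=2$ and $\depth A>0$. Let $J=(x,y)$ be a reduction of an $\mm$-primary ideal $I$. Then
$$\reg R(I)=\min\{n\ge r_J(I)\mid\widetilde{I^n}=I^n\}.$$
If $I$ is not a parameter ideal, this number equals $\max\{r_J(I),s^*(I)\}$.
\end{Theorem}

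\begin{proof}
Applying the Buchsbaum condition to the systems of parameters $x,y$ and $y,x$ and $x^k,y^j$, we get
$$0:x=0:y=0:\mm=0,\qquad x^kA:y^j=x^kA:\mm=x^kA:y.$$
So Theorem \ref{criterion} and Lemma \ref{closure} apply with $S=A$ and $V=I$, and give
\begin{equation}\label{iff}
\reg R(I)\le n\iff n\ge r_J(I)\ \text{ and }\ \widetilde{I^n}=I^n.
\end{equation}
This is the first formula. The left side of \eqref{iff} stays true when $n$ increases, so it is also equivalent to: $n\ge r_J(I)$ and $\widetilde{I^m}=I^m$ for all $m\ge n$. If $I$ is not a parameter ideal, then $r_J(I)\ge1$, and this condition reads $n\ge\max\{r_J(I),s^*(I)\}$.
\end{proof}

This completes the proof of the main theorem. The variant \cite[Theorem 2.9]{RTT}, which involves a single Ratliff-Rush closure, follows at once.

\begin{Corollary}
In the situation of Theorem \ref{main}, with $r=r_J(I)$,
$$\reg R(I)=\min\{n\ge r\mid\widetilde{I^r}=I^n:I^{n-r}\}.$$
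\end{Corollary}

\begin{proof}
Let $n\ge r$. Lemmas \ref{split}(ii) and \ref{closure} give, by induction on $n$,
$$\widetilde{I^n}\subseteq I^n+y^{n-r}\widetilde{I^r}\subseteq I^n+I^{n-r}\widetilde{I^r}\subseteq\widetilde{I^n}.$$
So $\widetilde{I^n}=I^n$ if and only if $\widetilde{I^r}\subseteq I^n:I^{n-r}$. The opposite inclusion always holds.
\end{proof}

\begin{Remark}
Miranda-Neto and Queiroz \cite[Question 3.15]{MQ} asked for a version of Theorem \ref{main} for Buchsbaum modules. Let $M$ be such a module, of dimension two and positive depth, and let $J=(x,y)$ be a reduction of $I$ relative to $M$. After replacing $A$ by $A/\ann M$, the ideal $J$ is a reduction of $I$. The proofs above then apply to the $R(I)$-module $\bigoplus_{n\ge0} I^nMt^n$, with $I^nM\subseteq M\subseteq M_{xy}$ in place of $V^n\subseteq A\subseteq A_{xy}$. In the notation of \cite{MQ}, they show that its regularity is $\max\{r_J(I,M),s^*(I,M)\}$ whenever $r_J(I,M)\ge1$.
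\end{Remark}

The bounds \cite[Theorem 1.7 and Proposition 2.1]{RTT}, valid in every dimension, were not needed above. They too can be proved without superficial elements, by means of the module $A[t]/R(I)$ studied by Puthenpurakal \cite{Pu}. Let $s(I)$ be the least $m\ge0$ such that $\widetilde I=I^{k+1}:I^k$ for all $k\ge m$.

\begin{Proposition}
Let $I$ be an ideal of a Noetherian ring $A$ which contains a non-zerodivisor. Then $\widetilde{I^n}=I^{n+k}:I^k$ for all $n,k\ge0$ with $n+k\ge\reg R(I)$. In particular,
$$s^*(I)\le\max\{\reg R(I),1\},\qquad s(I)\le\max\{\reg R(I)-1,0\}.$$
\end{Proposition}

\begin{proof}
Put $R=R(I)$. Since $H^0_{R_+}(A[t])=0$, the module $H^0_{R_+}(A[t]/R)=\bigoplus_{m\ge0}\widetilde{I^m}/I^m$ embeds in $H^1_{R_+}(R)$. Hence $\widetilde{I^m}=I^m$ for $m\ge\reg R$. For $n+k\ge\reg R$ we get $I^k\widetilde{I^n}\subseteq\widetilde{I^{n+k}}=I^{n+k}$, which is the first assertion. The two bounds are the cases $k=0$ and $n=1$.
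\end{proof}

\section{Regularity of the fiber ring}

In this section $A$ is a standard graded algebra over an infinite field $K$, with maximal graded ideal $\mm$, and $I$ is an $\mm$-primary ideal generated by forms of degree $d$. We call $A$ Buchsbaum if $A_\mm$ is. Write $s^*_\ini(I)$ for the least $m\ge1$ such that $(\widetilde{I^n})_{nd}=(I^n)_{nd}$ whenever $n\ge m$. The following is \cite[Theorem 3.8]{RTT}.

\begin{Theorem}\label{fiber}
Assume that $A$ is Buchsbaum with $\dim A=2$ and $\depth A>0$, and that $I$ is not a parameter ideal. For every homogeneous minimal reduction $J$ of $I$,
$$\reg F(I)=\max\{r_J(I),s^*_\ini(I)\}=\min\{n\ge r_J(I)\mid(\widetilde{I^n})_{nd}=(I^n)_{nd}\}.$$
\end{Theorem}

\begin{proof}
Take $S=K$ and $V=I_d$. Then $V^n=(I^n)_{nd}$ generates $I^n$, so $R\cong F(I)$, and $I^{n+1}=JI^n$ is equivalent to $V^{n+1}=J_dV^n$. As $K$ is infinite and $\dim F(I)=2$, two general forms $x,y\in J_d$ generate a reduction of $I$, and $J=(x,y)$ by minimality. We are thus in the setting of Section 1, with $J_d$ in the role of $J$ and $r=r_J(I)\ge1$. The conditions on $x,y$ checked in the proof of Theorem \ref{main} hold in $A_\mm$, hence in $A$, because the ideals involved are homogeneous.

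If $cV^k\subseteq V^{n+k}$, then $cx^k\in A_{(n+k)d}$, so $c\in A_{nd}$. For $c\in A_{nd}$, the inclusions $cV^k\subseteq V^{n+k}$ and $cI^k\subseteq I^{n+k}$ are equivalent. Hence $\widetilde{V^n}=(\widetilde{I^n})_{nd}$, and Theorem \ref{criterion} and Lemma \ref{closure} give
$$\reg F(I)\le n\iff n\ge r_J(I)\ \text{ and }\ (\widetilde{I^n})_{nd}=(I^n)_{nd}.$$
Both formulas follow from this just as they did from \eqref{iff}.
\end{proof}

\begin{Remark}\label{finite}
The infinite field is used only to generate $J$ by two elements, and some such assumption is necessary. Let $A=\mathbb F_2[u,v,w]/(uv(u+v))$. The cubic passes through every $\mathbb F_2$-point of the plane, so no two linear forms are a system of parameters. Therefore $\mm$ is its own minimal reduction, both in $A$ and in $A_\mm$, with reduction number $0$. Here $s^*(\mm)=s^*_\ini(\mm)=1$. But $\reg F(\mm)=\reg A=2$, and $\reg R(\mm)=2$ as well, since the Rees algebra and the associated graded ring have the same regularity \cite{Tr2}.
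\end{Remark}

\end{document}
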